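\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ee}{\mathfrak{e}}
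\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title{A short proof that a random cover of a compact hyperbolic surface\\ has relative spectral gap $\frac{3}{16}-\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magee, Naud and Puder proved that, with probability tending to one, a uniformly random degree-$n$ cover of a compact hyperbolic surface has no new Laplace eigenvalues below $\frac{3}{16}-\varepsilon$. We give a short, self-contained proof. Its main step estimates the expected number of closed lifts of a closed geodesic, using the Cauchy--Schwarz inequality at each crossing and the Gauss--Bonnet formula in each complementary polygon. The same argument yields the gap $\frac14-\varepsilon$, which was first obtained by Magee, Puder and van Handel.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A random covering space is expected to be about as well connected as its universal cover permits. For graphs, this is made precise by the theorems of Friedman \cite{Fri} and of Bordenave and Collins \cite{BC}. The problem is harder for closed surfaces. Their fundamental groups are not free, so the permutations that describe a cover cannot be chosen independently. The purpose of this paper is to show that this difficulty has a short geometric solution.

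Let $X$ be a compact connected orientable hyperbolic surface without boundary, of genus $g\geq2$. We identify its fundamental group with
\[
\Gamma\eqdf\langle a_1,b_1,\ldots,a_g,b_g\mid R\rangle,\qquad R\eqdf[a_1,b_1]\cdots[a_g,b_g].
\]
Each $\phi\in\X_n\eqdf\Hom(\Gamma,S_n)$ is the monodromy of a degree-$n$ cover $X_\phi$ of $X$. We write $\mathbb{P}_n$ and $\E_n$ for probability and expectation when $\phi$ is uniform in $\X_n$. Eigenfunctions of the Laplacian $\Delta_X$ pull back to $X_\phi$, so the spectrum of $\Delta_{X_\phi}$ contains that of $\Delta_X$ as a multiset. The remaining eigenvalues are called \emph{new}. Our goal is the main theorem of \cite{MNP}.

\begin{thm}[Magee--Naud--Puder]\label{thm:main}
For every $\varepsilon>0$, with probability tending to $1$ as $n\to\infty$,
\[
\spec(\Delta_{X_\phi})\cap\left[0,\tfrac{3}{16}-\varepsilon\right]=\spec(\Delta_X)\cap\left[0,\tfrac{3}{16}-\varepsilon\right],
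\]
with equal multiplicities.
\end{thm}

Nothing in our argument singles out $\frac3{16}$, and we prove Theorem \ref{thm:main} in the following stronger form.

\begin{thm}\label{thm:quarter}
There is $C=C(X)$ such that for all $n\geq2$ and $0<\varepsilon<\frac14$,
\[
\mathbb{P}_n\left[X_\phi\text{ has a new eigenvalue}\leq\tfrac14-\varepsilon\right]\leq C\,\frac{(\log n)^{12}}{\varepsilon^{24}\,n}.
\]
\end{thm}

Theorem \ref{thm:main} is the case $\varepsilon=\frac1{16}$. Selberg's trace formula reduces Theorem \ref{thm:quarter} to a statement about fixed points. Let $\fix(x)$ be the number of fixed points of a permutation $x$, and put $\fix_\gamma(\phi)\eqdf\fix(\phi(\gamma))$. We call $\gamma\in\Gamma$ \emph{primitive} if it is neither the identity nor a proper power. We write $\ell_w(\gamma)$ for the least length of a word in the generators that represents a conjugate of $\gamma$.

\begin{thm}\label{thm:effective}
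Let $q\geq1$ be an integer and let $K>0$. Consider a finite sum
\[
f(n)=\sum_\gamma c_\gamma\left(\E_n[\fix_\gamma]-1\right)
\]
over primitive $\gamma$ with $\ell_w(\gamma)\leq q$, where the $c_\gamma$ are real and $\sum_\gamma|c_\gamma|\leq K2^q$. If $|f(n)|\leq Kn$ for all $n\geq1$, then for all $n\geq1$
\[
|f(n)|\leq C_g\,K\,\frac{q^{12}}{n},
\]
where $C_g$ depends only on $g$.
\end{thm}

\begin{rem}
For a single primitive $\gamma$ the hypotheses hold trivially with $K=1$, so $|\E_n[\fix_\gamma]-1|\leq C_g\,\ell_w(\gamma)^{12}/n$. This contains \cite[Thm.~1.11]{MNP}, whose proof occupies most of that paper.
\end{rem}

\subsection{Related works}

\paragraph{Earlier proofs.}
Magee and Puder \cite{MP} computed $\lim_n\E_n[\fix_\gamma]$ for every $\gamma\neq1$. They use tiled surfaces, the Birman--Series refinement of Dehn's algorithm, and estimates of matrix coefficients in Gelfand--Tsetlin bases. The proof of Theorem \ref{thm:main} in \cite{MNP} makes that analysis uniform in $\gamma$, and then applies the trace formula in the manner of Broder and Shamir \cite{BS}.

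Magee, Puder and van Handel \cite{MPvH} obtained the gap $\frac14-\varepsilon$ as a consequence of strong convergence, a stronger property that we do not prove. Their proof takes from \cite{MP} both an exact expansion of $\E_n[\fix_\gamma]$ and its leading asymptotics. Hide, Macera and Thomas \cite{HMT1} deduced from \cite{MPvH} that $\varepsilon$ can be of order $n^{-b}$, with $b>0$ depending on the genus. Theorem \ref{thm:quarter} allows $\varepsilon=n^{-1/25}$ in every genus.

Cassidy \cite{Cas} recently gave another proof that $\E_n[\fix_\gamma]$ is bounded for $\gamma\neq1$, again using the work of Birman and Series. He recovers the limit when the conjugacy class has a unique shortest representative. He also reports forthcoming work of Klukowski on Fuchsian groups, which we have not seen.

\paragraph{The polynomial method.}
The use of A.~A.~Markov's inequality to turn crude bounds into sharp ones is due, in this subject, to Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH}. The plan of \S\ref{sec:effective}, which is to discard the large representations and observe that the rest is a rational function of $n$, is that of \cite{MPvH}. The method was combined with the trace formula, for Weil--Petersson random surfaces, in \cite{HMT2}. We need it for only one explicit test function.

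\paragraph{State sums.}
Writing the expected character of a loop as a sum over labelings of the complementary faces by representations is standard in two-dimensional gauge theory. See Witten \cite{Wit}, and see L\'evy \cite{Lev} and Dahlqvist \cite{Dah} for recent work on unitary groups. For four-valent vertices, our inequality \eqref{eq:CS} is an analog of the bound on tetrahedral coefficients of Bullock, Frohman and Kania-Bartoszy\'nska \cite[Prop.~3]{BFK}. The step that we believe to be new is to average such bounds using the angles of a hyperbolic geodesic as weights.

\subsection{Structure of the proof}

In \S\ref{sec:trace} we deduce Theorem \ref{thm:quarter} from Theorem \ref{thm:effective}, and in \S\ref{sec:rep} we collect what is needed about $S_n$. The proof of Theorem \ref{thm:effective} then has two parts.

In \S\ref{sec:limit} we show that $\E_n[\fix_\gamma]\to1$ for each fixed primitive $\gamma$. We cut $X$ into convex polygons along $\gamma$ and some other geodesics, and label each polygon $F$ by an irreducible representation, of dimension $d_F$. Up to multiplicities, a labeling contributes at most $\prod_F d_F^{-\area(F)/2\pi}$. All that we need to know about the polygons is that their areas are positive. This argument takes the place of \cite{MP}.

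In \S\ref{sec:effective} we show that $f(n)/n$ is, up to a bounded factor and a small error, a polynomial in $1/n$ of degree $O(q)$. This polynomial is bounded by hypothesis, and it has a double zero at the origin by \S\ref{sec:limit}. Markov's inequality finishes the proof. In particular, no uniformity in $\gamma$ is required in \S\ref{sec:limit}.

No result of \cite{MNP,MP,MPvH} is used. Apart from textbook material, the only input is the theorem of Liebeck and Shalev that $\sum_\chi\chi(1)^{-s}\to2$ for each $s>0$, where $\chi$ runs over the irreducible characters of $S_n$.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. Both $u\ll v$ and $u=O(v)$ mean that $|u|\leq Cv$. The constant depends only on $X$ in \S\ref{sec:trace} and only on $g$ in \S\ref{sec:effective}; other dependence is shown by a subscript. Real matrices carry the inner product $\langle U,U'\rangle=\tr(U^{\mathsf T}U')$ and the associated norm $\|\cdot\|$.

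\section{The proof of Theorems \ref{thm:main} and \ref{thm:quarter} given Theorem \ref{thm:effective}}\label{sec:trace}

\subsection{Selberg's trace formula}

Let $\mathcal P(X)$ be the set of oriented primitive closed geodesics of $X$. We identify these with the conjugacy classes of primitive elements of $\Gamma$. Their lengths $\ell(\gamma)$ are bounded away from zero, and
\begin{equation}\label{eq:count}
\#\{\gamma\in\mathcal P(X):\ell(\gamma)\leq T\}\ll e^T,\qquad\ell_w(\gamma)\ll\ell(\gamma).
\end{equation}
See \cite[Lem.~9.2.7]{Bus} for the first bound. The second follows from the \v{S}varc--Milnor lemma \cite[Prop.~I.8.19]{BH}.

Write the eigenvalues of $\Delta_X$ as $\frac14+r_j^2$ with $r_j\in[0,\infty)\cup i[0,\frac12]$. For an even $\varphi\in C_c^\infty(\R)$, put $\widehat\varphi(r)=\int\varphi(x)e^{-irx}dx$. The trace formula \cite[Thm.~9.5.3]{Bus} states that
\[
\sum_j\widehat\varphi(r_j)=\area(X)\,J(\varphi)+\sum_{\gamma\in\mathcal P(X)}\sum_{k\geq1}\frac{\ell(\gamma)\,\varphi(k\ell(\gamma))}{2\sinh(k\ell(\gamma)/2)},
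\qquad J(\varphi)\eqdf\frac1{4\pi}\int_\R r\widehat\varphi(r)\tanh(\pi r)\,dr.
\]
Let $\phi\in\X_m$. The primitive geodesics of $X_\phi$ lying over $\gamma$ correspond to the cycles of $\phi(\gamma)$, and a $j$-cycle gives a geodesic of length $j\ell(\gamma)$. The sum of the lengths of those cycles whose length divides $k$ is $\fix_{\gamma^k}(\phi)$. So if we apply the formula to each component of $X_\phi$ and subtract the formula for $X$, we get
\begin{equation}\label{eq:trace}
\sum_{\mathrm{new}}\widehat\varphi(r_j)=(m-1)\,\area(X)\,J(\varphi)+\sum_{\gamma\in\mathcal P(X)}\sum_{k\geq1}\frac{\ell(\gamma)\,\varphi(k\ell(\gamma))}{2\sinh(k\ell(\gamma)/2)}\left(\fix_{\gamma^k}(\phi)-1\right),
\end{equation}
where the left side runs over the new eigenvalues of $X_\phi$.

\subsection{Choice of test function}

Fix an even non-negative $\psi\in C_c^\infty\left(-\frac12,\frac12\right)$ with $\widehat\psi(i/2)=1$. Put $\varphi_0=\psi\star\psi$ and $h_0=\widehat{\varphi_0}=\widehat\psi^{\,2}$. On $\R$ we have $0\leq h_0\leq\alpha\eqdf h_0(0)$. The function $h_0(it)=\int\varphi_0(x)\cosh(tx)\,dx$ increases from $\alpha$ to $1$ on $[0,\frac12]$. Since $\varphi_0$ is fixed and has compact support, \eqref{eq:trace} gives
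\begin{equation}\label{eq:apriori}
\sum_{\mathrm{new}}h_0(r_j)\ll m\qquad\text{for all }m\geq1\text{ and }\phi\in\X_m.
\end{equation}

\begin{lem}\label{lem:test}
Let $n\geq2$ and $0<\varepsilon<\frac14$. There are $1\leq T\ll\varepsilon^{-2}\log n$ and a real even $\varphi\in C_c^\infty(\R)$, supported in $[-T,T]$, such that
\begin{enumerate}
\item[(a)] $0\leq\widehat\varphi\leq h_0$ on $\R\cup i[0,\frac12]$;
\item[(b)] $\widehat\varphi\geq\alpha/2$ on $i[\sqrt\varepsilon,\frac12]$;
\item[(c)] $J(\varphi)\ll n^{-2}$ and $\sup|\varphi|\ll n^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=h_0(i\sqrt\varepsilon)$. Then $\beta-\alpha\geq\frac\varepsilon2\int x^2\varphi_0(x)\,dx\gg\varepsilon$. Put $L=\lceil4(\beta-\alpha)^{-2}\log n\rceil$ and
\[
p(y)=\sum_{L(\alpha+\beta)/2\,\leq\,k\,\leq\,L}\binom Lk y^k(1-y)^{L-k}.
\]
For $y\in[0,1]$, this is the probability that at least a proportion $\frac{\alpha+\beta}2$ of $L$ independent trials succeed, when each has success probability $y$. By Hoeffding's inequality \cite{Hoe}, the proportion of successes exceeds $y$ by $\delta$ or more with probability at most $e^{-2L\delta^2}$, and the same holds for falling short. Taking $\delta=\frac{\beta-\alpha}2$ gives $p\leq n^{-2}$ on $[0,\alpha]$ and $p\geq1-n^{-2}\geq\frac12$ on $[\beta,1]$.

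Define $\varphi$ by $\widehat\varphi=h_0\cdot p(h_0)$. It is a linear combination of the first $T\eqdf L+1$ convolution powers of $\varphi_0$, so it is smooth, even and supported in $[-T,T]$. Parts (a) and (b) are immediate. On $\R$ we have $0\leq\widehat\varphi\leq n^{-2}h_0$ and $h_0$ decays rapidly, so (c) follows from the definition of $J$ and Fourier inversion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quarter}}

Fix $n$ and $\varepsilon$, and take $\varphi$ and $T$ from Lemma \ref{lem:test}. It suffices to show that the probability in the theorem is $O(T^{12}/n)$, so we may assume that $T\leq n$. We use \eqref{eq:trace} with this one function $\varphi$ for covers of \emph{every} degree $m$.

By Lemma \ref{lem:test}(c), the first term on the right of \eqref{eq:trace} is $O(m/n^2)$. By the same lemma and \eqref{eq:count}, the terms with $k\geq2$ add up to
\[
O\Bigg(\frac m{n^2}\sum_{\ell(\gamma)\leq T}\ell(\gamma)e^{-\ell(\gamma)}\Bigg)=O\left(\frac{mT^2}{n^2}\right).
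\]
Taking expectations, we obtain
\begin{equation}\label{eq:expected}
\E_m\Big[\sum_{\mathrm{new}}\widehat\varphi(r_j)\Big]=f(m)+O\left(\frac{mT^2}{n^2}\right),
\end{equation}
where
\[
f(m)\eqdf\sum_{\ell(\gamma)\leq T}c_\gamma\left(\E_m[\fix_\gamma]-1\right),\qquad c_\gamma\eqdf\frac{\ell(\gamma)\,\varphi(\ell(\gamma))}{2\sinh(\ell(\gamma)/2)}.
\]
The left side of \eqref{eq:expected} is $O(m)$ by Lemma \ref{lem:test}(a) and \eqref{eq:apriori}. Hence $f(m)\ll m$ for all $m$. By \eqref{eq:count} there is an integer $q$ with $2T\leq q\ll T$ that bounds $\ell_w(\gamma)$ whenever $\ell(\gamma)\leq T$, and then $\sum|c_\gamma|\ll e^T\leq2^q$. So Theorem \ref{thm:effective} applies with $K\ll1$ and gives $f(n)\ll T^{12}/n$. Now \eqref{eq:expected} with $m=n$ yields
\[
\E_n\Big[\sum_{\mathrm{new}}\widehat\varphi(r_j)\Big]\ll\frac{T^{12}}n.
\]
Every summand is non-negative, and by Lemma \ref{lem:test}(b) a new eigenvalue in $[0,\frac14-\varepsilon]$ contributes at least $\alpha/2$. Such an eigenvalue therefore exists with probability $O(T^{12}/n)$. This proves Theorem \ref{thm:quarter}, and with it Theorem \ref{thm:main}. \qed

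\section{Representation theory of symmetric groups}\label{sec:rep}

\subsection{Background}

We refer to \cite{Sag} for the basic theory. The irreducible representations $\rho_\lambda$ of $S_n$ are indexed by the Young diagrams $\lambda\vdash n$. All of them can be realized by real orthogonal matrices, and we fix such realizations. The character of $\rho_\lambda$ is denoted by $\chi_\lambda$. Its dimension $d_\lambda$ is the number of standard tableaux of shape $\lambda$. Transposing $\lambda$ multiplies $\chi_\lambda$ by the sign. For $n\geq3$, exactly two diagrams have $d_\lambda=1$, and $\fix-1$ is the character of an irreducible representation $\std$ of dimension $n-1$. Schur orthogonality gives
\begin{equation}\label{eq:schur}
\one\{x=1\}=\frac1{n!}\sum_{\lambda\vdash n}d_\lambda\chi_\lambda(x),\qquad
\frac1{n!}\sum_{x\in S_n}\langle\rho_\lambda(x),U\rangle^2=\frac{\|U\|^2}{d_\lambda}.
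\end{equation}

We also use Frobenius's character polynomials \cite[Ex.~I.7.14]{Mac}. Let $\mu$ be a diagram with $b$ boxes. For $n\geq2b$, let $\mu[n]\vdash n$ be obtained by placing a row of length $n-b$ on top of $\mu$. Then $\chi_{\mu[n]}(x)$ is a polynomial, independent of $n$, in the numbers $z_j(x)$ of $j$-cycles of $x$. This polynomial has degree at most $b$ when $z_j$ is given degree $j$. Inverting the relations $\fix(x^k)=\sum_{j\mid k}jz_j(x)$, we get
\begin{equation}\label{eq:charpoly}
\chi_{\mu[n]}(x)=\sum_{j_1+\cdots+j_s\leq b}\kappa_\mu(j_1,\ldots,j_s)\,\fix(x^{j_1})\cdots\fix(x^{j_s}),
\end{equation}
where $s\geq0$, all $j_i\geq1$, and the coefficients $\kappa_\mu$ are independent of $n$. Taking $x=1$ shows that $d_{\mu[n]}$ is a polynomial in $n$.

\subsection{The zeta function and bounds for dimensions}

Put $\zeta_n(s)\eqdf\sum_{\lambda\vdash n}d_\lambda^{-s}$.

\begin{thm}[{Liebeck--Shalev \cite[Thm.~1.1]{LS}}]\label{thm:LS}
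For each fixed $s>0$, we have $\zeta_n(s)\to2$ as $n\to\infty$.
\end{thm}

By Hurwitz's formula (see \cite[Prop.~3.2]{LS}), $Z_n\eqdf|\X_n|/(n!)^{2g-1}$ equals $\zeta_n(2g-2)$. Hence
\begin{equation}\label{eq:Z}
1\leq Z_n\ll_g1.
\end{equation}

\begin{lem}\label{lem:mult}
For $\lambda,\lambda'\vdash n$, the invariant vectors of $\std\otimes\rho_\lambda\otimes\rho_{\lambda'}$ form a space of dimension at most $1+\log_2d_\lambda$.
\end{lem}

\begin{proof}
Enlarge $\std$ to the permutation representation on $\R^n$. By Frobenius reciprocity and the branching rule, the dimension becomes the number of diagrams of size $n-1$ contained in both $\lambda$ and $\lambda'$. This is at most the number $r$ of removable boxes of $\lambda$. The $r$ largest entries of a standard tableau can be put in these boxes in any order, so $d_\lambda\geq r!\geq2^{r-1}$.
\end{proof}

\begin{lem}\label{lem:dim}
Let $B\geq1$ and $n\geq B^4$ be integers. If $\lambda\vdash n$ has at least $B$ boxes outside its first row and at least $B$ boxes outside its first column, then $d_\lambda\geq n^{B/4}$.
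\end{lem}

\begin{proof}
We count tableaux as in \cite[Lem.~2.1]{LS}. After transposing if necessary, the first row has length $\lambda_1\geq\sqrt n\geq B$. Let $\nu\subset\lambda$ be a diagram made of this row and $B$ further boxes. Put $1,\ldots,B$ at the start of the first row. Any $B$ of the other $\lambda_1$ numbers can then be placed below the first row in a standard tableau of shape $\nu$. Therefore $d_\lambda\geq d_\nu\geq\binom{\lambda_1}B\geq(\sqrt n/B)^B\geq n^{B/4}$.
\end{proof}

\section{The expected number of closed lifts of a geodesic}\label{sec:limit}

In this section we give a new proof of the following case of the theorem of Magee and Puder \cite{MP}.

\begin{thm}\label{thm:limit}
If $\gamma\in\Gamma$ is primitive, then $\E_n[\fix_\gamma]\to1$ as $n\to\infty$.
\end{thm}

\subsection{A state sum}\label{subsec:state}

Regard $\gamma$ as a closed geodesic, and let $n\geq3$. There are two simple closed geodesics that cut $X$ into discs \cite[Prop.~3.5]{FM}, and these discs are convex polygons. Add $\gamma$ to this pair, unless it is already one of the two up to orientation. This subdivides the polygons along chords.

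We obtain a cell structure on $X$ whose vertices are the crossing points and whose faces are convex hyperbolic polygons. Let $\vv,\ee,\ff$ be the numbers of vertices, edges and faces. At each vertex some number $k\geq2$ of geodesic \emph{strands} cross, forming $2k$ \emph{corners}. The geodesics are distinct and primitive, so each edge is traversed exactly once, by exactly one of them. Orient the geodesics, and orient the edges accordingly. Orient the boundary $\partial F$ of each face counterclockwise. If $\theta_c$ is the angle at the corner $c$, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\sum_{c\text{ a corner of }F}(\pi-\theta_c)=2\pi+\area(F).
\end{equation}

Give each edge $e$ an independent uniform permutation $x_e\in S_n$, and write $\Av$ for the expectation. For an edge path $\omega=e_1^{\pm1}\cdots e_l^{\pm1}$, put $x_\omega=x_{e_1}^{\pm1}\cdots x_{e_l}^{\pm1}$. An assignment $(x_e)$ with $x_{\partial F}=1$ for every face $F$ defines a homomorphism $\Gamma\to S_n$. Each homomorphism arises from exactly $(n!)^{\vv-1}$ assignments, since the $x_e$ on a spanning tree can be chosen freely and then determine the others. Hence
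\[
\sum_{\phi\in\X_n}(\fix_\gamma(\phi)-1)=(n!)^{1-\vv+\ee}\,\Av\Big[(\fix(x_\gamma)-1)\prod_F\one\{x_{\partial F}=1\}\Big].
\]
Expand each indicator by \eqref{eq:schur}. Since $1-\vv+\ee-\ff=2g-1$, we get
\begin{equation}\label{eq:faces}
Z_n\left(\E_n[\fix_\gamma]-1\right)=\sum_{\bl}\Big(\prod_Fd_F\Big)\,\Av\Big[(\fix(x_\gamma)-1)\prod_F\tr\rho_F(x_{\partial F})\Big].
\end{equation}
Here $\bl=(\lambda_F)$ runs over all labelings of the faces by diagrams of size $n$, and $\rho_F,d_F$ stand for $\rho_{\lambda_F},d_{\lambda_F}$.

Fix $\bl$. Attach the representation $\std$ to $\gamma$ and the trivial representation to the other geodesics, and let $\sigma_e$ be the representation attached to the geodesic containing $e$. The integrand in \eqref{eq:faces} is then a product of traces, one for each geodesic and one for each face. Expand all these traces in matrix entries. There is one summation index for each strand at each vertex, and one for each corner.

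Let $F$ and $F'$ be the faces on the left and on the right of an edge $e$; they may coincide. The permutation $x_e$ occurs in exactly three factors, whose product is
\[
\sigma_e(x_e)_{ii'}\;\rho_F(x_e)_{yy'}\;\rho_{F'}(x_e^{-1})_{z'z}=\left(\sigma_e\otimes\rho_F\otimes\rho_{F'}\right)(x_e)_{(i,y,z),(i',y',z')}.
\]
The indices $i,y,z$ belong to the strand and the two corners at the tail of $e$, and $i',y',z'$ to those at the head. The average of $(\sigma_e\otimes\rho_F\otimes\rho_{F'})(x_e)$ is the orthogonal projection onto the invariant vectors. Let $\mathcal B_e$ be an orthonormal basis of these vectors. Then averaging over $x_e$ replaces the three factors by $\sum_{\tau\in\mathcal B_e}\tau_{iyz}\,\tau_{i'y'z'}$.

Once a vector $\tau_e\in\mathcal B_e$ is chosen for every edge, each half-edge carries a copy of $\tau_e$, and all the indices of this copy belong to the adjacent vertex. The sum over the indices therefore factors over the vertices:
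\begin{equation}\label{eq:state}
Z_n\left(\E_n[\fix_\gamma]-1\right)=\sum_{\bl}\ \sum_{(\tau_e)\in\prod_e\mathcal B_e}\ \prod_Fd_F\prod_vW_v.
\end{equation}

To write down $W_v$, number the half-edges at $v$ cyclically by $j\in\mathbf Z/2k\mathbf Z$, so that $j$ and $j+k$ form a strand. Let corner $j$ lie between the half-edges $j$ and $j+1$. Let $\theta_j$ be its angle, and let $\rho_j$, of dimension $d_j$, be the representation on its face. View the tensor on the half-edge $j$ as a family of $d_{j-1}\times d_j$ matrices $A^j_i$, where $i$ is the strand index. Summing over the corner indices multiplies these matrices, so
\begin{equation}\label{eq:W}
W_v=\sum_{i_1,\ldots,i_k}\tr\left(A^1_{i_1}\cdots A^k_{i_k}\,A^{k+1}_{i_1}\cdots A^{2k}_{i_k}\right).
\end{equation}

\subsection{The estimate at a vertex}

\begin{lem}\label{lem:vertex}
With this notation, $\displaystyle|W_v|\leq\prod_{j=1}^{2k}d_j^{-(\pi-\theta_j)/2\pi}$.
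\end{lem}

\begin{proof}
Let $e$ be the edge containing the half-edge $j$. Since $\tau_e$ is an invariant unit vector, we have $\sum_i\|A^j_i\|^2=1$ and
\[
\rho_{j-1}(x)\,A^j_i\,\rho_j(x)^{-1}=\sum_{i'}\sigma_e(x)_{i'i}\,A^j_{i'}\qquad(x\in S_n).
\]
All three representations are orthogonal, so $\sum_iA^j_i(A^j_i)^{\mathsf T}$ commutes with $\rho_{j-1}$. It has trace $1$, and by Schur's lemma it equals $\mathrm{Id}/d_{j-1}$. Thus $\sum_i\|UA^j_i\|^2=\|U\|^2/d_{j-1}$ for every matrix $U$ with $d_{j-1}$ columns. Removing the factors one at a time from the right, we find
\[
\sum_{i_1,\ldots,i_k}\big\|A^1_{i_1}\cdots A^k_{i_k}\big\|^2=\frac1{d_1\cdots d_{k-1}},\qquad
\sum_{i_1,\ldots,i_k}\big\|A^{k+1}_{i_1}\cdots A^{2k}_{i_k}\big\|^2=\frac1{d_{k+1}\cdots d_{2k-1}}.
\]
The Cauchy--Schwarz inequality in \eqref{eq:W} now gives the case $l=k$ of
\begin{equation}\label{eq:CS}
|W_v|\leq(d_l\,d_{l+k})^{1/2}\prod_{j=1}^{2k}d_j^{-1/2}\qquad(1\leq l\leq k).
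\end{equation}
The other cases follow by rotating the numbering, which does not change $W_v$. Because the strands are geodesics, $\theta_{l+k}=\theta_l$ and $\theta_1+\cdots+\theta_k=\pi$. The lemma is the geometric mean of the $k$ inequalities \eqref{eq:CS} with weights $\theta_l/\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Multiply the bounds of Lemma \ref{lem:vertex} over all vertices, and group the corners by face. By \eqref{eq:GB}, the total exponent of $d_F$ is $-1-\area(F)/2\pi$. So \eqref{eq:state} and \eqref{eq:Z} give
\begin{equation}\label{eq:area}
\left|\E_n[\fix_\gamma]-1\right|\leq\sum_{\bl}\ \prod_e|\mathcal B_e|\ \prod_Fd_F^{-\area(F)/2\pi}.
\end{equation}

Let $F$ be the face on the left of $e$. Then $|\mathcal B_e|\leq1+\log_2d_F$, by Lemma \ref{lem:mult} if $e$ lies on $\gamma$ and by Schur's lemma otherwise. The cell structure does not depend on $n$ and every face has positive area, so
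\[
\prod_e|\mathcal B_e|\ll_{X,\gamma}\prod_Fd_F^{\,\area(F)/4\pi}.
\]
The $2^{\ff}$ labelings in which every $d_F$ equals $1$ contribute nothing to \eqref{eq:area}. Indeed, if $e$ lies on $\gamma$ then $\sigma_e\otimes\rho_F\otimes\rho_{F'}$ is irreducible of dimension $n-1>1$ for such a labeling, so $\mathcal B_e$ is empty. Summing over the other labelings, we obtain
\[
\left|\E_n[\fix_\gamma]-1\right|\ll_{X,\gamma}\prod_F\zeta_n\left(\frac{\area(F)}{4\pi}\right)-2^{\ff}.
\]
The right side tends to $0$ by Theorem \ref{thm:LS}. \qed

\section{Proof of Theorem \ref{thm:effective}}\label{sec:effective}

\subsection{Setup}

In this section $a_1,b_1,\ldots,a_g,b_g$ are independent uniform elements of $S_n$, and $\Av$ is the corresponding expectation. Every word in these letters is then a random permutation. If the word $w$ represents a conjugate of $\gamma$, then expanding $\one\{R=1\}$ by \eqref{eq:schur} gives
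\begin{equation}\label{eq:I}
Z_n\left(\E_n[\fix_\gamma]-1\right)=\sum_{\lambda\vdash n}I_\lambda(w),\qquad I_\lambda(w)\eqdf d_\lambda\,\Av\left[(\fix(w)-1)\,\chi_\lambda(R)\right].
\end{equation}
As $R$ is always an even permutation, $I_\lambda(w)$ does not change when $\lambda$ is transposed.

\subsection{Three lemmas}

The first lemma will dispose of the large representations.

\begin{lem}\label{lem:tail}
If $w$ has length at most $q$, then $|I_\lambda(w)|\leq2n^q/d_\lambda$.
\end{lem}

\begin{proof}
Write $\rho=\rho_\lambda$ and $d=d_\lambda$. Let $C=a_0H$ be a left coset of a subgroup $H\leq S_n$, let $C'\subset S_n$ be any subset, and let $a,b\in S_n$ be independent and uniform. We claim that
\[
\Theta\eqdf\Av\left[\one_C(a)\,\one_{C'}(b)\,\rho(aba^{-1}b^{-1})\right]\qquad\text{satisfies}\qquad\|\Theta\|\leq1/d.
\]
Averaging the conjugation action of $\rho(H)$ gives the orthogonal projection onto the matrices that commute with $\rho(H)$. Let $U_1,\ldots,U_r$ be an orthonormal basis of these matrices. Then
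\[
r=\frac1{|H|}\sum_{x\in H}\chi_\lambda(x)^2\leq\frac1{|H|}\sum_{x\in S_n}\chi_\lambda(x)^2=\frac{n!}{|H|}.
\]
Averaging over $a$ first, we get
\[
\Theta=\frac{|H|}{n!}\sum_{j=1}^r\rho(a_0)\,U_j\,\rho(a_0)^{-1}\,U_j',\qquad U_j'\eqdf\Av\left[\one_{C'}(b)\,\langle\rho(b),U_j\rangle\,\rho(b)^{-1}\right].
\]
If $\|U\|=1$, then $|\langle U_j',U\rangle|\leq1/d$ by Cauchy--Schwarz and \eqref{eq:schur}. Hence $\|U_j'\|\leq1/d$. Since the norm is submultiplicative and $r|H|\leq n!$, the claim follows.

Now $\fix(w)$ is a sum of at most $n^q$ indicator functions, one for each closed sequence of points of $[n]$ that the successive letters of $w$ might follow. Each of these events prescribes some values of each generator. It is therefore either empty or of the form $\{a_i\in C_i,\ b_i\in C_i'\text{ for all }i\}$, where $C_i,C_i'$ are left cosets of pointwise stabilizers. The constant function $1$ is also the indicator of such an event. By independence, the expectation of any such indicator times $\chi_\lambda(R)$ is $\tr(\Theta_1\cdots\Theta_g)$, with each $\Theta_i$ as in the claim. As $g\geq2$, this is at most $\prod_i\|\Theta_i\|\leq d^{-2}$ in absolute value. So $|I_\lambda(w)|\leq d\,(n^q+1)\,d^{-2}$.
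\end{proof}

The second lemma is the standard computation for words in random permutations, as in Nica \cite{Nic} and Linial--Puder \cite{LP}.

\begin{lem}\label{lem:rational}
Let $u_1,\ldots,u_s$ be non-empty words of total length at most $M$. For $n\geq M$, the quantity $\left((n)_M\right)^{2g}\,\Av[\fix(u_1)\cdots\fix(u_s)]$ agrees with a polynomial in $n$.
\end{lem}

\begin{proof}
Draw each $u_i$ as a cycle with directed edges labeled by the generators. The product $\prod_i\fix(u_i)$ counts the maps from the vertices of these cycles to $[n]$ that are compatible with the permutations labeling the edges. Sort all maps to $[n]$ by the partition of the vertices into fibers. A partition with $k$ blocks comes from $(n)_k$ maps. Depending only on the partition, compatibility of such a map is either impossible or prescribes some number $e_x\leq M$ of values of each generator $x$. In the second case it has probability $\prod_x1/(n)_{e_x}$. Each of the $2g$ polynomials $(n)_{e_x}$ divides $(n)_M$.
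\end{proof}

The third lemma is the interpolation step of the polynomial method \cite{CGTvH}. It rests on A.~A.~Markov's inequality \cite[Ch.~3]{Che}: on an interval of length $l$, a real polynomial of degree at most $D$ satisfies $\sup|P'|\leq(2D^2/l)\sup|P|$.

\begin{lem}\label{lem:markov}
Let $P(t)$ be a real polynomial of degree at most $D$ that is divisible by $t^2$, and let $N\geq2D^2$ be an integer. If $|P(1/n)|\leq A$ for all integers $n\geq N$, then $|P(1/n)|\leq4AD^4N^2/n^2$ for all $n\geq N$.
\end{lem}

\begin{proof}
All suprema are over $[0,1/N]$. Each point of this interval is within $1/(2N^2)$ of some $1/n$ with $n\geq N$. So Markov's inequality gives
\[
\sup|P|\leq A+\frac{2D^2N}{2N^2}\sup|P|\leq A+\frac12\sup|P|,
\]
whence $\sup|P|\leq2A$. Two more applications give $\sup|P''|\leq8AD^4N^2$. Now apply Taylor's theorem at $0$.
\end{proof}

\subsection{Completion of the proof}

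We may assume that $K=1$. Put
\[
B=16(q+1),\qquad M=q+4gB,\qquad D=2gM+1,\qquad N=D^4,
\]
so that $D\ll q$. If $n<N$, then $|f(n)|\leq n\leq D^8/n$ and there is nothing more to prove. From now on let $n\geq N$.

For each $\gamma$ in the sum defining $f$, choose a word $w_\gamma$ of length at most $q$ that represents a conjugate of $\gamma$. Expand $Z_nf(n)$ by \eqref{eq:I}. By Lemmas \ref{lem:tail} and \ref{lem:dim} and Theorem \ref{thm:LS}, the diagrams with at least $B$ boxes outside the first row and at least $B$ outside the first column contribute at most
\[
2^q\cdot2n^q\cdot n^{-B/8}\,\zeta_n\left(\tfrac12\right)\ll n^{-2}.
\]
The other diagrams are the $\mu[n]$ with $|\mu|<B$, together with their transposes. These two families are disjoint because $n\geq2B$. Therefore
\begin{equation}\label{eq:trunc}
Z_nf(n)=\tilde f(n)+O(n^{-2}),\qquad\tilde f(n)\eqdf2\sum_\gamma c_\gamma\sum_{|\mu|<B}I_{\mu[n]}(w_\gamma).
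\end{equation}

The word $R$ has length $4g$. So by \eqref{eq:charpoly} and Lemma \ref{lem:rational}, $\left((n)_M\right)^{2g}\tilde f(n)$ agrees with a polynomial in $n$ for $n\geq N$. Since $f$ is a finite sum, Theorem \ref{thm:limit} gives $f(n)\to0$ as $n\to\infty$, and then $\tilde f(n)\to0$ by \eqref{eq:trunc} and \eqref{eq:Z}. The polynomial must therefore have degree at most $2gM-1=D-2$. Dividing it by $n^D$, we obtain a polynomial $P(t)$ of degree at most $D$, divisible by $t^2$, such that
\begin{equation}\label{eq:P}
P\left(\frac1n\right)=\left(\frac{(n)_M}{n^M}\right)^{2g}\frac{\tilde f(n)}n\qquad(n\geq N).
\end{equation}
The first factor on the right lies between $1-gM^2/n\geq\frac12$ and $1$.

The hypothesis $|f(n)|\leq n$, together with \eqref{eq:trunc} and \eqref{eq:Z}, shows that $P(1/n)\ll1$ for all $n\geq N$. Lemma \ref{lem:markov} improves this to $P(1/n)\ll D^{12}/n^2$. By \eqref{eq:P} we have $\tilde f(n)\ll D^{12}/n$, and finally \eqref{eq:trunc} and $Z_n\geq1$ give
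\[
f(n)\ll\frac{D^{12}}n\ll\frac{q^{12}}n.
\]
This proves Theorem \ref{thm:effective}. \qed

\end{document}
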